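\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spin}{\operatorname{spin}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\TFT}{\mathrm{TFT}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\mm}{\mathsf{m}}
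\newcommand{\kk}{\mathsf{k}}
\newcommand{\T}{^{\mathsf{T}}}

\title{The modular data of a hyperbolic word:\\ a short proof of the grafting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi$ be a word in $L$ and $R$, of odd trace at least $5$, whose nonzero kernel vectors are non-degenerate. Evans has shown that the Bethe data of the associated $S$-fold theory, together with the grafting fusion rules, determine its modular data: they are a non-unitary Evans--Gannon grafting of two quadratic forms on $\coker(\varphi\mp1)$. We give a short, self-contained proof. It also removes one hypothesis of the theorem, the non-vanishing of a determinant attached to each run of $R$'s.

A change of variables turns the level matrix into a sum of squares, after which the runs of the word play no role. The unit is located by a single inequality, in place of the torsion formula. All the spins come from the constancy of one continuous function on a punctured plane. The rest is read off the characters of the fusion ring.
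\end{abstract}

\section{Introduction}

\subsection{The problem}

Evans and Gannon \cite{EG11,EG20} described the modular data of the Haagerup--Izumi doubles as a \emph{grafting} of two finite metric groups whose orders differ by $4$. Non-unitary data of the same form were found by Gang and Kim \cite{GK22} in twisted $S$-fold theories. In that setting the simple objects are the solutions of a polynomial system, the Bethe equations. The dictionary of \cite{GKLSY21} expresses their dimensions and twists through two explicit functions, the handle-gluing operator and the fibering operator.

Evans \cite{Ev26} attached such a system to every hyperbolic word $\varphi$ in
\[
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
and wrote down solutions labelled by the groups $A_\mp=\coker(\varphi\mp1)$. His main theorem \cite[Thm.~19.5]{Ev26} assumes the dictionary and the grafting fusion rules. It then determines $T$ and $S$, and decides which of two distinguished classes of solutions, those of $V^*$ and $\sigma V^*$, is the unit.

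\subsection{This paper}

We reprove that theorem, replacing four parts of the argument.

\emph{The solutions.} In \cite[Thms.~6.4, 11.6]{Ev26} the Bethe equations are checked separately at each kind of position in a run. We write the level matrix as a sum of squares with nearest-neighbour terms, and one summation by parts then checks all the equations.

\emph{The unit.} In \cite[Thms.~10.1, 11.12, Apps.~B, C]{Ev26} the handle-gluing operator is evaluated at every class, by Schur complements and Floquet theory. The theorem needs none of these values. It is enough to know that the operator is too large at $V^*$ for $V^*$ to be the unit, and one term of a determinant expansion shows this.

\emph{The spins.} In \cite[Thm.~13.7, App.~E]{Ev26} the constants in two dilogarithm identities are found region by region, and the classes of $V^*$ and $\sigma V^*$ require a further argument \cite[\S8]{Ev26}. We observe that the primitive used there is continuous modulo $\pi^2$ away from a lattice. There is then only one constant, it serves for all classes, and it cancels.

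\emph{The order of the twists.} In \cite[Cor.~19.2]{Ev26} the twists have odd order by the Cauchy theorem for spherical fusion categories \cite{BNRW16}. Here this falls out of the computation of $S$.

\subsection{Main results}

Let $k$ be the trace of $\varphi$, $\lambda>1$ its larger eigenvalue, $N_\mp=k\mp2=|A_\mp|$, and $\Phi(u)=\det(u,\varphi u)$.

\smallskip\noindent\emph{A. For every word, unconditionally.}
\begin{enumerate}
\item[(A1)] The handle-gluing operator satisfies $\mathcal H(V^*)\ge2^{\#L}\lambda$ (Proposition~\ref{prop:bound}).
\item[(A2)] Modulo $\frac14$, the spin of the class of a non-degenerate $u\in A_\mp$, measured from $V^*$ or from $\sigma V^*$, is $-\Phi(u)/4N_\mp$ (Theorem~\ref{thm:spins}).
\end{enumerate}

\noindent\emph{B. Under the dictionary and the grafting fusion rules.}
\begin{enumerate}
\item[(B)] Let $k\ge5$ be odd, and let every nonzero element of $A_\mp$ be non-degenerate. Then the twists are given by the forms $q_\mp$ of \eqref{eq:q}, the unit is the class of $\sigma V^*$, and $S$ is, up to sign, the grafting of $(A_-,q_-)$ and $(A_+,q_+)$ with $S_{oo}^2=\lambda/N_-N_+$. No unitary grafting has these forms (Theorem~\ref{thm:main}).
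\end{enumerate}

Result (B) is \cite[Thm.~19.5]{Ev26} without its hypothesis that $\det(F+D_R)\ne0$ on every $R$-run. Degenerate classes and the overall sign of $S$ lie outside that theorem, and we do not treat them.

\subsection{What is proved and what is assumed}

Assumption~\ref{ass:F} is the standing hypothesis of the theorem, as it is in \cite{Ev26}. We take definitions from \cite{Ev26}, but quote no result from it. Three standard facts are used, each stated where it is needed: the inversion formula for $\Li_2$, Milgram's formula, and the Verlinde and balancing identities. The two appendices are not part of the proof of (B).

\subsection{Relation to the literature}

The theorem and the closed-form solutions are due to Evans \cite{Ev26}, and we keep several of his ideas. The function $G$ of Lemma~\ref{lem:G} is, modulo $\pi^2$, the primitive with which he telescopes the Rogers sum. Lemma~\ref{lem:gauss} is his Lemma~13.6, with the same lattice. The use of the balancing equation comes from his Proposition~19.3, and the calculation of dimensions from the fusion rules comes from the proof of his Corollary~19.7. The contributions of this note are the sum of squares, the inequality, the continuity argument, and the economy that they allow. We know of no other proof of the theorem. Modular data for particular families are proposed in \cite{GK22,GKL23,JS26}.

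Solving gluing equations by functions on edges is the method of Ptolemy coordinates \cite{Zic09}, and potentials built one flip at a time appear in \cite{TY13}. Proving a dilogarithm identity by showing that its differential vanishes is classical; see \cite{FS95}. The quadratic term in Theorem~\ref{thm:spins} arises in the same way as the Chern--Simons invariant of a torus bundle \cite{Jef92}. Gannon, Schopieray and Yadav \cite[\S5]{GSY26} recover the quadratic form of a Haagerup--Izumi centre from the characters of a fusion subalgebra, and Proposition~\ref{prop:fusion} is an easier argument of that kind. Appendix~\ref{app:H} follows the idea of computing a one-loop determinant from the linearised Ptolemy recursion \cite{Yoon21,DGY23}, and uses Hill's formula \cite{BT10}, as does \cite{Ev26}.

\subsection{Organisation}

Section~\ref{sec:bethe} sets up the Bethe system and constructs the classes. Sections~\ref{sec:bound}, \ref{sec:spins} and~\ref{sec:modular} prove (A1), (A2) and (B). Appendix~\ref{app:K} checks that the explicit level matrix is the one determined by the layered triangulation. Appendix~\ref{app:H} recovers the exact handle-gluing values, again without the condition on the $R$-runs.

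\section{The Bethe system and its classes}
\label{sec:bethe}

After the definitions, Lemma~\ref{lem:squares} introduces the coordinates used throughout. Lemma~\ref{lem:linear} is the linear identity behind the Bethe equations, and Proposition~\ref{prop:classes} applies it to all the classes at once.

\subsection{The level matrix}

A \emph{word} is a product $\varphi=\ell_1\cdots\ell_r$ of the matrices $L$ and $R$ in which both occur. Its trace $k$ is at least $3$, so its eigenvalues $\lambda^{\pm1}$ are irrational. We extend the letters $\ell_t$ periodically to $t\in\Z$, and call $t\in\Z/r$ an $L$-site or an $R$-site according to its letter. A formula marked $(L)$ or $(R)$ applies at sites of that kind, and $\sum_L$, $\sum_R$ run over them. We write $v\wedge w=\det(v,w)$, $\Phi(w)=w\wedge\varphi w$ and $\e(x)=e^{2\pi ix}$. In $\pm$ and $\mp$ the upper sign goes with $A_-$.

Let $Q=\diag(Q_t)$, with $Q_t=2$ at $L$-sites and $Q_t=1$ at $R$-sites. For an $L$-site $i$, let $n\ge0$ be the number of $R$'s immediately after it, so that $j=i+n+1$ is the next $L$-site. The symmetric \emph{level matrix} $K$ and the \emph{charge vector} $\cv$ of \cite[\S5]{Ev26} are given by
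\begin{equation}
\begin{aligned}
\tfrac12Z\T KZ&=\sum_{i}\Bigl[(Z_j-Z_i)^2+nZ_j^2+2\sum_{a=1}^n(aZ_j-Z_i)Z_{i+a}+\sum_{a,b=1}^n\min(a,b)Z_{i+a}Z_{i+b}\Bigr],\\
\cv\cdot Z&=\sum_i\Bigl[nZ_j+\sum_{a=1}^naZ_{i+a}\Bigr],
\end{aligned}
\label{eq:K}
\end{equation}
where $i$ runs over the $L$-sites. In terms of the \emph{shapes} $x_t=z_t^{-Q_t}$, the \emph{Bethe equations} for $z\in(\C^\times)^r$ are
\begin{equation}
(1-x_t)^{Q_t}\prod_az_a^{K_{at}}=1\qquad(t\in\Z/r).
\label{eq:bethe}
\end{equation}
A solution is a \emph{vacuum}. All entries of $K$ are even, so the vacua fall into \emph{classes} of size $2^{\#L}$, with common shapes and arbitrary signs of $z_t$ at the $L$-sites. The \emph{handle-gluing operator} and the \emph{spin} (the phase of the fibering operator) of a vacuum are \cite[\S7]{Ev26}
\begin{align}
\mathcal H&=\det(K+D)\prod_tz_t^{2\cv_t}(1-x_t),\qquad D=\diag(D_t),\quad D_t=\frac{Q_t^2x_t}{1-x_t},\label{eq:H}\\
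\spin&=\frac1{4\pi^2}\re\Bigl(\sum_t\bigl[\Li_2(x_t)-Q_t\log z_t\log(1-x_t)\bigr]-\tfrac12(\log z)\T K\log z\Bigr).\label{eq:spin}
\end{align}
The first depends only on the class. We need the second only for real vacua and modulo $\frac14$, where the branches do not matter (Lemma~\ref{lem:rogers}).

\begin{lemma}[A sum of squares]
\label{lem:squares}
Make the substitution
\begin{equation}
Z_t=U_t\quad(L),\qquad Z_t=U_t-U_{t+1}\quad(R),
\label{eq:ZU}
\end{equation}
which is invertible over $\Z$. Then
\begin{equation}
\tfrac12Z\T KZ=\sum_L(U_{t+1}-U_t)^2+\sum_RU_{t+1}^2,\qquad \cv\cdot Z=\sum_RU_t .
\label{eq:squares}
\end{equation}
In particular $K$ is positive definite and $\det K=2^r$.
\end{lemma}

\begin{proof}
In the notation of \eqref{eq:K} the inverse substitution is $U_{i+a}=Z_{i+a}+\dots+Z_j$ for $1\le a\le n+1$. The sites $i,\dots,i+n$ contribute $Z_i^2-2Z_iU_{i+1}+\sum_{a=1}^{n+1}U_{i+a}^2$ and $\sum_{a=1}^nU_{i+a}$ to the right sides of \eqref{eq:squares}. Expanded, these are the two brackets in \eqref{eq:K}. The $r$ linear forms that are squared in \eqref{eq:squares} determine $U$ over $\Z$, recursively from any $R$-site. Hence $K=2P\T P$ with $P\in GL(r,\Z)$.
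\end{proof}

\subsection{Functions on the slopes}

Let $(\pp_1,\qq_1)$ be the standard basis of $\Z^2$. Define bases for all $t\in\Z$ by $(\pp_{t+1},\qq_{t+1})=(\pp_t,\qq_t)\ell_t$, and put $\mm_t=\pp_t+\qq_t$. Thus
\[
(\pp_{t+1},\qq_{t+1})=(\pp_t,\mm_t)\quad(L),\qquad(\pp_{t+1},\qq_{t+1})=(\mm_t,\qq_t)\quad(R),
\]
and shifting $t$ by $r$ applies $\varphi$. We call the $\mm_t$ the \emph{slopes}. Since both letters occur, every $\pp_t$ and $\qq_t$ is a slope. The \emph{kept} slope $\kk_t$ is $\pp_t$ at an $L$-site and $\qq_t$ at an $R$-site, so that $\mm_{t+1}=\mm_t+\kk_t$.

For a real function $\xi$ on the slopes put
\begin{equation}
U_t=\xi(\mm_t)-\xi(\pp_t),\qquad Y_t=\xi(\mm_t)-\xi(\qq_t).
\label{eq:UY}
\end{equation}
Then
\begin{equation}
Y_{t+1}=U_{t+1}-U_t\quad(L),\qquad Y_{t+1}-Y_t=U_{t+1}\quad(R),
\label{eq:step}
\end{equation}
because in each case both sides equal $\xi(\mm_{t+1})-\xi(\mm_t)$.

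\begin{lemma}[Summation by parts]
\label{lem:linear}
Suppose that $\xi\circ\varphi=\xi+\kappa$ for a constant $\kappa$, so that $U$ and $Y$ have period $r$. Define $Z$ by \eqref{eq:ZU}. Then $\cv\cdot Z=\kappa$, and
\[
(KZ)_t=2(Y_t-Y_{t+1})\quad(L),\qquad(KZ)_t=2Y_t\quad(R).
\]
\end{lemma}

\begin{proof}
First, $\sum_RU_t=\sum_{t=1}^r\bigl(\xi(\pp_{t+1})-\xi(\pp_t)\bigr)=\kappa$. Next, let $Z'$ be any vector and $U'$ its coordinates \eqref{eq:ZU}. By \eqref{eq:squares}, \eqref{eq:step} and $\sum_tU'_{t+1}Y_{t+1}=\sum_tU'_tY_t$,
\begin{align*}
\tfrac12(Z')\T KZ&=\sum_L(U'_{t+1}-U'_t)Y_{t+1}+\sum_RU'_{t+1}(Y_{t+1}-Y_t)\\
&=\sum_LU'_t(Y_t-Y_{t+1})+\sum_R(U'_t-U'_{t+1})Y_t .
\end{align*}
Now compare the coefficients of $Z'_t$.
\end{proof}

\subsection{The classes}

We identify linear functionals on $\R^2$ with row vectors. Let $f$ be a real linear functional, or the sine of one, with no zero on the slopes. Define shapes by
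\begin{equation}
s_t=\frac{f(\kk_t)^2}{f(\mm_t)^2},\qquad x_t=s_t\quad(L),\qquad x_t=1-s_t\quad(R).
\label{eq:shapes}
\end{equation}
Both kinds of function satisfy $f(v)^2-f(w)^2=f(v+w)f(v-w)$. Taking $v=\mm_t$ and $w=\kk_t$ gives
\begin{equation}
1-s_t=\frac{\rho_{t+1}}{\rho_t},\qquad\rho_t=\frac{f(\mm_t)}{f(\pp_t)f(\qq_t)} .
\label{eq:rho}
\end{equation}
Take $\xi=\log|f|$ in \eqref{eq:UY}. As $\log|\rho_t|=Y_t-\xi(\pp_t)=U_t-\xi(\qq_t)$, we obtain
\begin{equation}
\bigl(\log|x_t|,\ \log|1-x_t|\bigr)=\begin{cases}(-2U_t,\ Y_{t+1}-Y_t)&(L),\\(U_{t+1}-U_t,\ -2Y_t)&(R).\end{cases}
\label{eq:logs}
\end{equation}
So far no periodicity has been used. The following choices of $f$ satisfy $|f\circ\varphi|=e^\kappa|f|$.

\emph{The identity classes.} Take $f=h$ or $f=h'$, where $h\varphi=\lambda h$ and $h'\varphi=\lambda^{-1}h'$. Here $e^\kappa$ is $\lambda$ or $\lambda^{-1}$. Neither functional vanishes on $\Z^2\smallsetminus0$, since $\lambda$ is irrational. As $\varphi$ has positive entries we can take $h$ positive, and then all its shapes lie in $(0,1)$. This is the class of the \emph{positive vacuum} $V^*$. The shapes of $h'$ are the Galois conjugates of those of $h$, and give the class of $\sigma V^*$.

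\emph{The kernel classes.} For $u\in\Z^2$, representing an element of $A_\mp$, take
\begin{equation}
f(w)=\sin\eta_u(w),\qquad\eta_u(w)=\pi\,y\wedge w,\qquad y=(\varphi\mp1)^{-1}u .
\label{eq:kernel}
\end{equation}
(The kernel vector of \cite{Ev26} is $\operatorname{adj}(\varphi\mp1)u=\mp N_\mp y$.) The function $|f|$ depends only on the pair $\{u,-u\}\subset A_\mp$. We have $\eta_u(\varphi w)=\pi\,\varphi^{-1}y\wedge w$ and $\varphi^{-1}y\equiv\pm y\pmod{\Z^2}$, so $\eta_u\varphi\equiv\pm\eta_u\pmod{\pi\Z^2}$ and $\kappa=0$. The element $u$ is \emph{non-degenerate} if $f(\mm_t)\ne0$ for $1\le t\le r$, and then $f$ vanishes on no slope. Since $\varphi\mp1$ commutes with $\varphi$ and has determinant $\mp N_\mp$,
\begin{equation}
\pm\Phi(y)=-\Phi(u)/N_\mp .
\label{eq:Phi}
\end{equation}

\begin{proposition}[The closed-form solutions]
\label{prop:classes}
For $f=h$, for $f=h'$, and for $f=\sin\eta_u$ with $u$ non-degenerate, every $z$ with shapes \eqref{eq:shapes} is a real vacuum, and $\prod_tz_t^{2\cv_t}=e^{2\kappa}$.
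\end{proposition}

\begin{proof}
The shapes are real, differ from $0$ and $1$ by \eqref{eq:rho}, and are positive at the $L$-sites. So $z$ is real. By \eqref{eq:logs}, $Z=\log|z|$ is the vector of Lemma~\ref{lem:linear}, and that lemma reads $(KZ)_t=-Q_t\log|1-x_t|$ and $\cv\cdot Z=\kappa$. Thus the left side of \eqref{eq:bethe} has modulus $1$. It is positive, because $K$ is even and $(1-x_t)^{Q_t}$ is the square of a real number at both kinds of site.
\end{proof}

\section{The handle-gluing bound}
\label{sec:bound}

The following inequality is all that the main theorem requires of $\mathcal H$.

\begin{proposition}[The bound at the positive vacuum]
\label{prop:bound}
For every word, $\mathcal H(V^*)\ge2^{\#L}\lambda$.
\end{proposition}

\begin{proof}
Expand $\det(K+D)=\sum_I\det K_I\prod_{t\notin I}D_t$, where $K_I$ is the principal submatrix on a set $I$ of sites. At $V^*$ every $D_t$ is positive, and $K$ is positive definite, so every term is positive. Keep only the term in which $I$ is the set of $L$-sites. There $\det K_I\ge2^{\#L}$, since $\frac12K_I$ is a positive definite integer matrix. By Proposition~\ref{prop:classes} and \eqref{eq:rho},
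\[
\mathcal H(V^*)\ \ge\ 2^{\#L}\lambda^2\prod_L(1-x_t)\prod_Rx_t\ =\ 2^{\#L}\lambda^2\prod_t(1-s_t)\ =\ 2^{\#L}\lambda^2\,\frac{\rho_{r+1}}{\rho_1}\ =\ 2^{\#L}\lambda .\qedhere
\]
\end{proof}

\section{Spins and Rogers sums}
\label{sec:spins}

Lemma~\ref{lem:rogers} reduces the spin to a sum of Rogers dilogarithms. That sum makes sense for $f=\sin\eta$ whether or not $\eta$ gives a vacuum, and Theorem~\ref{thm:spins} evaluates it, up to a constant, by varying $\eta$.

We use the principal branches of $\Log$ and $\Li_2$. The function $\re\Li_2$ is continuous on $\C$, and the inversion formula \cite[Ch.~I]{Zag07} states that
\begin{equation}
\Li_2(\zeta)+\Li_2(1/\zeta)=-\tfrac{\pi^2}6-\tfrac12\Log^2(-\zeta)\qquad(\zeta\notin[0,\infty)).
\label{eq:inversion}
\end{equation}
For real $x$ let $\mathcal L(x)=\re\Li_2(x)+\frac12\log|x|\log|1-x|$. This function is continuous on $\R$, and by \eqref{eq:inversion} it has finite limits at $+\infty$ and at $-\infty$. With the notation $\omega(X,Y)=X\,dY-Y\,dX$,
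\begin{equation}
d\mathcal L(x)=\tfrac12\,\omega\bigl(\log|x|,\log|1-x|\bigr)\qquad(x\ne0,1).
\label{eq:dL}
\end{equation}

\begin{lemma}[The spin of a real vacuum]
\label{lem:rogers}
At a real vacuum, $4\pi^2\spin\equiv\sum_t\mathcal L(x_t)\pmod{\pi^2}$.
\end{lemma}

\begin{proof}
Every logarithm in \eqref{eq:spin} has imaginary part in $\pi\Z$, and $\frac12K$ is integral. So, modulo $\pi^2$, each may be replaced by its real part. Put $Z=\log|z|$, so that $-Q_tZ_t=\log|x_t|$. The absolute value of \eqref{eq:bethe} gives $Z\T KZ=\sum_t\log|x_t|\log|1-x_t|$, and the claim follows.
\end{proof}

\begin{lemma}[A continuous primitive]
\label{lem:G}
There is a continuous function $G:\R^2\smallsetminus\pi\Z^2\to\R/\pi^2\Z$ of $\eta=(\alpha,\beta)$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] Where $\sin\alpha\sin\beta\sin(\alpha+\beta)\ne0$, it is smooth and $dG=\omega(U,Y)-\omega(\alpha,\beta)$, with
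\[
U=\log\Bigl|\frac{\sin(\alpha+\beta)}{\sin\alpha}\Bigr|,\qquad Y=\log\Bigl|\frac{\sin(\alpha+\beta)}{\sin\beta}\Bigr| .
\]
\item[\textup{(ii)}] $G(-\eta)=G(\eta)$, and $G(\eta+\nu)=G(\eta)+\eta\wedge\nu$ for $\nu\in\pi\Z^2$.
\item[\textup{(iii)}] If $\alpha\beta(\alpha+\beta)\ne0$, then $G(\tau\eta)$ converges as $\tau\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the open set in (i) put
\[
\zeta=\frac{e^{-i\beta}\sin\alpha}{\sin(\alpha+\beta)},\qquad\text{so that}\qquad1-\zeta=\frac{e^{i\alpha}\sin\beta}{\sin(\alpha+\beta)} .
\]
Then $\zeta$ is not real, and $\Log(1-\zeta)=-Y+i\gamma$ with $|\gamma|<\pi$ and $\gamma\equiv\alpha\pmod\pi$. Define
\[
G=2\re\Li_2(\zeta)+UY+2\beta\gamma-\alpha\beta .
\]
From $d\zeta/\zeta=-dU-i\,d\beta$ we get $d\re\Li_2(\zeta)=-Y\,dU-\gamma\,d\beta$. Together with $d\gamma=d\alpha$ this gives (i). Negating $\eta$ conjugates $\zeta$ and negates $\gamma$, so it fixes $G$. Adding $\pi(m,n)$ to $\eta$ fixes $\zeta$, and changes $G$ by $2\pi n\gamma-\pi n\alpha-\pi m\beta-\pi^2mn\equiv\pi(n\alpha-m\beta)$. This is (ii). In (iii), $\zeta\to\alpha/(\alpha+\beta)\ne0,1$, so the first two terms of $G$ converge, and the last two tend to $0$.

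It remains to show that $G$ has a limit modulo $\pi^2$ at each point $(\alpha_0,\beta_0)\notin\pi\Z^2$ of the excluded lines. Exactly one of the three sines vanishes at such a point.
\begin{itemize}
\item If $\alpha_0\in\pi\Z$, then $\zeta\to0$. So $UY\to0$, $\gamma\to0$ and $G\to-\alpha_0\beta_0$.
\item If $\beta_0\in\pi\Z$, then $\zeta\to1$ and $UY\to0$. Since $\gamma-\alpha$ is a bounded multiple of $\pi$, we have $2\beta(\gamma-\alpha)\to0$ modulo $\pi^2$. So $G\to\pi^2/3+\alpha_0\beta_0$.
\item If $\alpha_0+\beta_0\in\pi\Z$, then $\zeta\to\infty$ and $\Log(-\zeta)=\Log(1-\zeta)+O(|\zeta|^{-1})$. Hence $UY=Y^2+o(1)$, and \eqref{eq:inversion} gives $2\re\Li_2(\zeta)=-\pi^2/3-Y^2+\gamma^2+o(1)$. So
\[
G=-\pi^2/3-\beta(\alpha+\beta)+(\beta+\gamma)^2+o(1).
\]
Here $\beta+\gamma$ is bounded and its distance from $\pi\Z$ tends to $0$, so its square tends to $0$ modulo $\pi^2$.\qedhere
\end{itemize}
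\end{proof}

\begin{theorem}[The spins]
\label{thm:spins}
For every word there is a constant $C_0$ such that, modulo $\frac14$, the vacua of both identity classes have spin $C_0$, and those of the class of a non-degenerate $u\in A_\mp$ have spin $C_0-\Phi(u)/4N_\mp$.
\end{theorem}

\begin{proof}
For $\eta\in\R^2\smallsetminus\pi\Z^2$ let $E(\eta)=\sum_{t=1}^r\mathcal L(x_t)$, with the shapes \eqref{eq:shapes} of $f=\sin\eta$. As $(\kk_t,\mm_t)$ is a basis of $\Z^2$, the numerator and denominator of $s_t$ never vanish together. So $s_t$ is continuous with values in $[0,\infty]$, and $E$ is continuous.

The set $\Sigma$ on which $f$ vanishes at some $\pp_t$, $\qq_t$ or $\mm_t$ with $1\le t\le r+1$ is a locally finite union of lines. Off $\Sigma$, equations \eqref{eq:dL}, \eqref{eq:logs} and \eqref{eq:step} give
\[
d\mathcal L(x_t)=\left\{\begin{array}{ll}\omega(U_t,\,Y_t-Y_{t+1})&(L)\\ \omega(U_t-U_{t+1},\,Y_t)&(R)\end{array}\right\}=\omega(U_t,Y_t)-\omega(U_{t+1},Y_{t+1}).
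\]
The sum over $t$ telescopes. The pairs $(U_1,Y_1)$ and $(U_{r+1},Y_{r+1})$ are the functions $(U,Y)$ of Lemma~\ref{lem:G} at $\eta$ and at $\eta\varphi$, and $\omega(\alpha,\beta)$ is invariant under $SL(2,\R)$. Hence $E(\eta)-G(\eta)+G(\eta\varphi)$ is locally constant off $\Sigma$. It is continuous on $\R^2\smallsetminus\pi\Z^2$, where any two points are joined by a path that meets $\Sigma$ finitely often. So it is constant:
\begin{equation}
E(\eta)\equiv C+G(\eta)-G(\eta\varphi)\pmod{\pi^2}.
\label{eq:E}
\end{equation}

Take $\eta=\tau h$ or $\eta=\tau h'$, and let $\tau\downarrow0$. The shapes tend to those of the corresponding identity class. The points $\eta$ and $\eta\varphi$ lie on the same ray, so $G(\eta)-G(\eta\varphi)\to0$ by Lemma~\ref{lem:G}(iii). Both identity classes therefore have $\sum_t\mathcal L(x_t)\equiv C$.

Now take $\eta=\eta_u$. Then $\pm\eta\varphi-\eta\in\pi\Z^2$, and Lemma~\ref{lem:G}(ii) gives
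\[
G(\eta)-G(\eta\varphi)\equiv\mp\,\eta\wedge\eta\varphi=\mp\pi^2\,y\wedge\varphi^{-1}y=\pm\pi^2\Phi(y).
\]
By \eqref{eq:Phi} and \eqref{eq:E}, $E(\eta_u)\equiv C-\pi^2\Phi(u)/N_\mp$. Lemma~\ref{lem:rogers} completes the proof, with $C_0=C/4\pi^2$.
\end{proof}

\section{The modular data}
\label{sec:modular}

In this section $k\ge5$ is odd, so $N_-$ and $N_+$ are odd and coprime. We state the hypothesis and compare two Gauss sums (Lemma~\ref{lem:gauss}). We then find what the fusion rules imply by themselves (Proposition~\ref{prop:fusion}), and deduce the theorem.

\subsection{Setting}

\begin{assumption}[The fusion rules and the dictionary {\cite[Assumption~19.1]{Ev26}}]
\label{ass:F}
The TQFT of the word is a product $\TFT_0\boxtimes\mathcal P$ of modular categories, where $\mathcal P$ is pointed with group $(\Z/2)^{\#L}$. The simple objects of $\TFT_0$ are the classes, and the vacua in a class $j$ are the products of $j$ with the simple objects of $\mathcal P$. The two identity classes are, in some order, the unit $o$ and an object $b$. The other simple objects are the classes $a_g=a_{-g}$ of the nonzero $g\in A_-$ and $c_l=c_{-l}$ of the nonzero $l\in A_+$. Let $X$ be the sum of the simple objects other than $o$, and put $a_0=b+o$ and $c_0=b-o$. The fusion rules are
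\begin{equation}
\begin{gathered}
b^2=o+X,\qquad ba_g=X+a_g,\qquad bc_l=X-c_l,\qquad a_gc_l=X,\\
a_ga_{g'}=X+a_{g+g'}+a_{g-g'},\qquad c_lc_{l'}=X-c_{l+l'}-c_{l-l'} .
\end{gathered}
\label{eq:fusion}
\end{equation}
If $V_0$ is the unit vacuum, then a vacuum $V$ has twist $\e(\spin V-\spin V_0)$, and the $S$-matrix of the product satisfies $S_{V_0V}^2=\mathcal H(V)^{-1}$.
\end{assumption}

We use the last relation only for $V=V_0$. From now on $S$ is the $S$-matrix of $\TFT_0$. Since $\mathcal P$ has global dimension $2^{\#L}$, the relation becomes
\begin{equation}
\mathcal H(V_0)=2^{\#L}S_{oo}^{-2}.
\label{eq:dict}
\end{equation}

Given quadratic forms on $A_\mp$, with bilinear forms $B_\mp$, their \emph{grafting} is the matrix
\begin{equation}
\begin{pmatrix}
\frac12(n_--n_+)&\frac12(n_-+n_+)&n_-&n_+\\[2pt]
\frac12(n_-+n_+)&\frac12(n_--n_+)&n_-&-n_+\\[2pt]
n_-&n_-&2n_-\cos2\pi B_-(g,g')&0\\[2pt]
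n_+&-n_+&0&-2n_+\cos2\pi B_+(l,l')
\end{pmatrix}
\label{eq:graft}
\end{equation}
in the order $o,b,a_g,c_l$, where $n_-=N_-^{-1/2}$ and $n_+^2=N_+^{-1}$. The choice $n_+>0$ is the \emph{unitary} grafting. The choice $n_+<0$ is the frame $S_{oo}^2=\lambda/N_-N_+$. The forms that occur in the theorem are
\begin{equation}
q_\mp(u)=-[4^{-1}]\,\Phi(u)/N_\mp\in\Q/\Z\qquad(u\in A_\mp),
\label{eq:q}
\end{equation}
where $[4^{-1}]$ is the inverse of $4$ modulo $N_\mp$. Let $\Gamma_\mp=\sum_{u\in A_\mp}\e(q_\mp(u))$.

\begin{lemma}[The Gauss sums have the same phase]
\label{lem:gauss}
The $q_\mp$ are well-defined non-degenerate quadratic forms, and $\Gamma_-\overline{\Gamma_+}>0$.
\end{lemma}

\begin{proof}
The integral quadratic form $\Phi$ on $\Lambda=\Z^2$ has bilinear form $v\wedge(\varphi-\varphi^{-1})w$. This is even, of determinant $-N_-N_+$, and so of signature $0$. Milgram's formula \cite[App.~4]{MH73} for an even lattice with dual $\Lambda^*$ is
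\[
\sum_{y\in\Lambda^*/\Lambda}\e(\Phi(y))=|\Lambda^*/\Lambda|^{1/2}\,\e(\operatorname{sign}\Lambda/8),
\]
so here the sum is positive. The group $\Lambda^*/\Lambda=(\varphi^2-1)^{-1}\Lambda/\Lambda$ contains the subgroups $(\varphi\mp1)^{-1}\Lambda/\Lambda\cong A_\mp$. Their orders are coprime with product $|\Lambda^*/\Lambda|$, so it is their orthogonal direct sum. On them $\Phi(y)\equiv\pm q_\mp(2u)\pmod1$, by \eqref{eq:Phi}. Doubling is an automorphism of $A_\mp$, so the first claim follows and the sum is $\Gamma_-\overline{\Gamma_+}$.
\end{proof}

\subsection{Consequences of the fusion rules}

By \eqref{eq:fusion} every simple object is self-dual. Write $\tilde S=S/S_{oo}$, let $d_j=\tilde S_{oj}$ be the dimensions, and let $\vartheta_j$ be the twists, so that $|\vartheta_j|=1$ and $\vartheta_o=1$. We use the following standard facts \cite[\S3.1]{BK01}.\footnote{They hold equally for self-dual modular data that are not assumed to come from a category. There (M3) follows from the Verlinde formula and the proportionality of $STS$ and $T^{-1}ST^{-1}$.}
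\begin{enumerate}
\item[(M1)] $S$ is symmetric, $S^2=1$, and no $d_j$ vanishes.
\item[(M2)] For each simple $j$, the map $\chi_j(i)=\tilde S_{ij}/d_j$ is a character of the fusion ring.
\item[(M3)] $\vartheta_i\vartheta_j\tilde S_{ij}=\Theta(ij)$, where $\Theta$ is the linear form on the fusion ring with $\Theta(j)=\vartheta_jd_j$ for simple $j$.
\end{enumerate}
Write $\vartheta_g$ and $\vartheta_l$ for the twists of $a_g$ and $c_l$, and set $\vartheta_0=1$ in both groups.

\begin{proposition}[Modular data with the grafting fusion rules]
\label{prop:fusion}
Suppose that \eqref{eq:fusion} and \textup{(M1)--(M3)} hold, and let $d=d_b$.
\begin{enumerate}
\item[\textup{(i)}] $d\in\{\lambda,\lambda^{-1}\}$, $\ d_{a_g}=d+1$, $\ d_{c_l}=d-1$, and $S_{oo}^{-2}=N_-N_+d$.
\item[\textup{(ii)}] $\vartheta_b=1$, and $(1+d)\sum_{g\in A_-}\vartheta_g=(1-d)\sum_{l\in A_+}\vartheta_l$.
\item[\textup{(iii)}] $\tilde S_{bb}=1$, $\ \tilde S_{ba_g}=1+d$, $\ \tilde S_{bc_l}=1-d$, $\ \tilde S_{a_gc_l}=0$, and
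\[
\tilde S_{a_ga_{g'}}=(1+d)\,\frac{\vartheta_{g+g'}+\vartheta_{g-g'}}{\vartheta_g\vartheta_{g'}},\qquad
\tilde S_{c_lc_{l'}}=(1-d)\,\frac{\vartheta_{l+l'}+\vartheta_{l-l'}}{\vartheta_l\vartheta_{l'}} .
\]
\item[\textup{(iv)}] Every twist is a root of unity of odd order.
\end{enumerate}
\end{proposition}

\begin{proof}
We first sort the characters $\chi$ of the fusion ring by the value $\delta=\chi(b)$. Let $\mathcal N(\chi)=\sum_j\chi(j)^2$, summed over the simple objects. With sums over the whole groups, zero included,
\begin{equation}
2X=\sum_{A_-}a_g+\sum_{A_+}c_l,\qquad2\mathcal N(\chi)=\sum_{A_-}\chi(a_g)^2+\sum_{A_+}\chi(c_l)^2 .
\label{eq:sums}
\end{equation}
The first three rules of \eqref{eq:fusion} give $\chi(X)=\delta^2-1=(\delta-1)\chi(a_g)=(\delta+1)\chi(c_l)$.

\emph{Type $0$: $\delta^2\ne1$.} Then $\chi(a_g)=\delta+1$ and $\chi(c_l)=\delta-1$. By \eqref{eq:sums}, $\delta^2-1=k\delta-2$, so $\delta$ is $\lambda$ or $\lambda^{-1}$. Hence $(\delta+1)^2=N_+\delta$ and $(\delta-1)^2=N_-\delta$, and $\mathcal N(\chi)=N_-N_+\delta$ is irrational.

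\emph{Type $A_-$: $\delta=1$.} Then $\chi(X)=\chi(c_l)=0$. The function $F(g)=\chi(a_g)$ satisfies $F(0)=2$ and $F(g)F(g')=F(g+g')+F(g-g')$ on $A_-$. Choose a character $\psi$ of $A_-$ with $\sum_gF(g)\psi(g)\ne0$. Multiplying the equation by $\psi(g)$ and summing over $g$ gives $F=\psi+\psi^{-1}$. Since $\sum_gF(g)=2\chi(X)=0$, the character $\psi$ is non-trivial. So is $\psi^2$, as $N_-$ is odd. Thus $\mathcal N(\chi)=N_-$.

\emph{Type $A_+$: $\delta=-1$.} Then $\chi(X)=\chi(a_g)=0$. The same argument gives $-\chi(c_l)=\psi(l)+\psi(l)^{-1}$ for a character $\psi$ of $A_+$, and $\mathcal N(\chi)=N_+$.

The dimension character $\chi_o$ vanishes on no simple object, so it has type $0$. By (M1), $\mathcal N(\chi_j)=S_{oo}^{-2}d_j^{-2}$. For $j=o$ this completes (i). It then gives $\mathcal N(\chi_{a_g})=N_-$ and $\mathcal N(\chi_{c_l})=N_+$, so $\chi_{a_g}$ has type $A_-$ and $\chi_{c_l}$ has type $A_+$. In particular $\tilde S_{a_gc_l}=0$ and $\tilde S_{ba_g}=d_{a_g}$.

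By (M3), the first of these equations says that $\Theta(X)=0$, and the second then says that $\vartheta_b=1$. Consequently $\Theta(a_g)=(d+1)\vartheta_g$ and $\Theta(c_l)=(d-1)\vartheta_l$ for all $g$ and $l$, zero included. Applying $\Theta$ to the formula for $2X$ gives (ii), and applying it to \eqref{eq:fusion} gives (iii).

Finally, let $g\ne0$. By (iii) and the form of a character of type $A_-$,
\[
\vartheta_{2g}\vartheta_g^{-2}+\vartheta_g^{-2}=\chi_{a_g}(a_g)=\varepsilon+\varepsilon^{-1}
\]
for a root of unity $\varepsilon$ of odd order. The right side is not zero, and two points of the unit circle are determined, up to order, by a nonzero sum. So the two terms on the left are $\varepsilon$ and $\varepsilon^{-1}$, and their ratio $\vartheta_{2g}$ has odd order. Doubling is bijective on $A_-$, and the argument for $A_+$ is the same. This proves (iv).
\end{proof}

\subsection{The theorem}

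\begin{theorem}[The grafting theorem]
\label{thm:main}
Let $\varphi$ be a word of odd trace $k\ge5$ for which every nonzero element of $A_-$ and of $A_+$ is non-degenerate. Under Assumption~\ref{ass:F}:
\begin{enumerate}
\item[\textup{(i)}] the twists of $o$, $b$, $a_g$, $c_l$ are $1$, $1$, $\e(q_-(g))$, $\e(q_+(l))$;
\item[\textup{(ii)}] up to an overall sign, $S$ is the grafting \eqref{eq:graft} of $(A_-,q_-)$ and $(A_+,q_+)$ in the frame $S_{oo}^2=\lambda/N_-N_+$;
\item[\textup{(iii)}] the unit $o$ is the class of $\sigma V^*$.
\end{enumerate}
For any word of odd trace $k\ge5$, no unitary modular data have the fusion rules \eqref{eq:fusion} and the twists in \textup{(i)}. For $\varphi=L^mR^m$ with $m\ge3$ odd, the matrices described in \textup{(i)} and \textup{(ii)} are Galois conjugate to the unitary grafting of the forms $2q_\mp$.
\end{theorem}

\begin{proof}
(i) The twist of a simple object of $\TFT_0$ is the twist of a vacuum in its class, and $V_0$ lies in one of the identity classes. Also $q_\mp(u)\equiv-\Phi(u)/4N_\mp\pmod{\frac14}$. So Theorem~\ref{thm:spins} shows that $\vartheta_u\,\e(-q_\mp(u))$ is a fourth root of unity for every nonzero $u\in A_\mp$. It has odd order by Proposition~\ref{prop:fusion}(iv), so it is $1$. The twist of $b$ is given by Proposition~\ref{prop:fusion}(ii).

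(ii) Proposition~\ref{prop:fusion}(ii) now reads $(1+d)\Gamma_-=(1-d)\Gamma_+$. Multiply by $\overline{\Gamma_+}$. Lemma~\ref{lem:gauss} then shows that $d<1$, so $d=\lambda^{-1}$ and $S_{oo}^2=\lambda/N_-N_+$. Choose the sign of $S$ so that $S_{oo}>0$. Then
\[
(d+1)S_{oo}=N_-^{-1/2}=n_-,\qquad(d-1)S_{oo}=-N_+^{-1/2}=n_+ .
\]
By (i), the two fractions in Proposition~\ref{prop:fusion}(iii) equal $2\cos2\pi B_-(g,g')$ and $2\cos2\pi B_+(l,l')$. So parts (i) and (iii) of that proposition give exactly the entries of \eqref{eq:graft}.

(iii) By \eqref{eq:dict}, part (ii) and Proposition~\ref{prop:bound},
\[
\mathcal H(V_0)=2^{\#L}\,\frac{N_-N_+}{\lambda}=2^{\#L}\,\frac{(\lambda-\lambda^{-1})^2}{\lambda}<2^{\#L}\lambda\le\mathcal H(V^*).
\]
So $V_0$ is not in the class of $V^*$, and must be in the other identity class.

The argument in (ii) applies to any modular data with these fusion rules and twists. It gives $d_{c_l}=\lambda^{-1}-1<0$, so such data are not unitary. For $L^mR^m$ we have $N_-=m^2$ and $N_+=m^2+4\equiv5\pmod8$. The automorphism that squares the roots of unity of order $N_-N_+$ fixes $n_-$, and multiplies $\sqrt{N_+}$ by the Jacobi symbol $(2/N_+)=-1$. It therefore doubles the two forms and changes the sign of $n_+$.
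\end{proof}

\subsection*{Use of Artificial Intelligence}

This note was written by Claude, an AI system. None of its statements rests on a computer calculation.

\appendix

\section{The level matrix and the gluing equations}
\label{app:K}

We defined $K$ and $\cv$ by the explicit formula \eqref{eq:K}. This appendix shows that Lemma~\ref{lem:linear} also yields their characterisation by the layered triangulation, which is \cite[Thm.~5.1]{Ev26}.

That triangulation has one tetrahedron for each site, and its $r$ edges are the slopes modulo $\varphi$. Its Neumann--Zagier matrices $\mathsf A$ and $\mathsf B$ have rows indexed by edges and columns by sites. In the conventions of \cite[\S4.1]{Ev26} they are defined as follows. For a $\varphi$-invariant function $\xi$ on the slopes and an $L$-site $t$,
\[
(\mathsf B\T\xi)_t=2\xi(\kk_t)-2\xi(\mm_t),\qquad(\mathsf A\T\xi)_t=\xi(\mm_t-\kk_t)+\xi(\mm_t+\kk_t)-2\xi(\mm_t),
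\]
and at an $R$-site the two right sides are exchanged.

\begin{proposition}[The gluing equations determine $K$]
The matrix $K$ is the only symmetric solution of $\mathsf BQ^{-1}KQ^{-1}=\mathsf A$ with determinant $2^r$, and $Q^{-1}\cv$ spans $\ker\mathsf B$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:linear} with $\kappa=0$. The pair $\bigl((\mathsf B\T\xi)_t,(\mathsf A\T\xi)_t\bigr)$ is the right side of \eqref{eq:logs}. So $\mathsf B\T\xi=-QZ$ and $\mathsf A\T\xi=-Q^{-1}KZ$ for every $\xi$, and $K$ is a solution. If $\mathsf B\T\xi=0$ then $U=0$. Then $Y=0$ by \eqref{eq:step}, and $\xi$ is constant. Thus $\mathsf B$ has rank $r-1$. Since $\cv\cdot Z=0$ for every $\xi$, its kernel is spanned by $Q^{-1}\cv$. The symmetric solutions are therefore $K+\tau\cv\cv\T$, with determinant $2^r(1+\tau\,\cv\T K^{-1}\cv)$. As $K$ is positive definite, this equals $2^r$ only for $\tau=0$.
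\end{proof}

\section{The handle-gluing values}
\label{app:H}

This appendix proves \cite[Thm.~10.1]{Ev26} and the value of $\mathcal H$ in \cite[Thm.~11.12]{Ev26}, with no hypothesis on the $R$-runs and no use of Assumption~\ref{ass:F}. In particular $\det(K+D)\ne0$ at every class of Proposition~\ref{prop:classes}. These solutions are therefore simple, and persist under the deformation of the Bethe equations used in \cite[\S7]{Ev26}.

\begin{theorem}[The values of $\mathcal H$]
For every word, $2^{-\#L}\mathcal H$ equals $\lambda N_-N_+$ at $V^*$, $\lambda^{-1}N_-N_+$ at $\sigma V^*$, and $N_\mp$ at the class of any non-degenerate $u\in A_\mp$.
\end{theorem}

\begin{proof}
\emph{The determinant.} By Lemma~\ref{lem:squares}, the quadratic form $K+D$ becomes, in the coordinates $U$, a sum of forms in $(U_t,U_{t+1})$ with matrices
\[
M_t=\begin{pmatrix}2+D_t&-2\\-2&2\end{pmatrix}\quad(L),\qquad M_t=\begin{pmatrix}D_t&-D_t\\-D_t&2+D_t\end{pmatrix}\quad(R).
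\]
Summed over $t\in\Z$, these define a periodic tridiagonal operator $M$. Its off-diagonal entries are $-w_t$, where $w_t=2$ at $L$-sites and $w_t=D_t$ at $R$-sites. Let $\Delta(\mu)$ be the determinant of $M$ on the sequences with $v_{t+r}=\mu v_t$. Only the two corner entries involve $\mu$, so $\Delta(\mu)=\text{const}-(\mu+\mu^{-1})\prod_tw_t$. If $\Delta(\mu)=0$, it follows that $\det(K+D)=\Delta(1)=(\mu+\mu^{-1}-2)\prod_tw_t$, which is Hill's formula. With \eqref{eq:H}, \eqref{eq:rho} and Proposition~\ref{prop:classes} this gives
\begin{equation}
2^{-\#L}\mathcal H=e^{2\kappa}\,\frac{\rho_{r+1}}{\rho_1}\,(\mu+\mu^{-1}-2).
\label{eq:hill}
\end{equation}

\emph{The multiplier.} Place $f$ in a family $f_\tau$, with $f_0=f$, as follows.
\[
\begin{array}{l|lccc}
\text{class}&f_\tau&\mu&e^{2\kappa}&\rho_{r+1}/\rho_1\\\hline
V^*&h+\tau h'&\lambda^{-2}&\lambda^2&\lambda^{-1}\\
\sigma V^*&h'+\tau h&\lambda^2&\lambda^{-2}&\lambda\\
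u\in A_\mp&\sin(\eta_u+\tau h)&\pm\lambda&1&\pm1
\end{array}
\]
The last entry holds because $f\circ\varphi$ is $\pm f$ times a homomorphism $\Z^2\to\{1,-1\}$, which cancels in $\rho$. In each case $|f_\tau\circ\varphi|=e^\kappa|f_{\mu\tau}|$. So, with a dot for $d/d\tau$ at $\tau=0$, we have $\dot U_{t+r}=\mu\dot U_t$.

For each $t$, equations \eqref{eq:step} and \eqref{eq:logs} hold for all small $\tau$. Inserting \eqref{eq:logs} in the identity $x\,d\log|x|+(1-x)\,d\log|1-x|=0$ gives
\[
D_t\dot U_t=2(\dot Y_{t+1}-\dot Y_t)\quad(L),\qquad D_t(\dot U_{t+1}-\dot U_t)=2\dot Y_t\quad(R).
\]
Combined with \eqref{eq:step}, this says at both kinds of site that
\[
M_t\begin{pmatrix}\dot U_t\\\dot U_{t+1}\end{pmatrix}=\begin{pmatrix}-2\dot Y_t\\2\dot Y_{t+1}\end{pmatrix}.
\]
Consecutive terms cancel, so $M\dot U=0$.

If $\dot U$ were zero, the last display would give $\dot U_1=\dot Y_1=0$. At an identity class this is impossible: $h$ and $h'$ are independent, so $U_1-Y_1=\log|f_\tau(\qq_1)/f_\tau(\pp_1)|$ has nonzero derivative. At a kernel class it is impossible because the map $(\alpha,\beta)\mapsto(U_1,Y_1)$ has Jacobian $\cot\alpha\cot\beta-\cot(\alpha+\beta)(\cot\alpha+\cot\beta)=1$. Hence $\Delta(\mu)=0$, and \eqref{eq:hill} applies. The three values follow from $\lambda^2+\lambda^{-2}-2=N_-N_+$ and $\pm(\pm k-2)=N_\mp$.
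\end{proof}

\end{document}
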